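\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cGop}{\mathcal{G}^{\mathrm{op}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\spto}{\rightsquigarrow}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Spec}{Spec}

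\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf The graph minor theorem for algebraic varieties}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
We prove that every minor-closed class of edge-weighted graphs that is defined by polynomial equations in the weights is defined by finitely many of them. In other words, the radical ideals of the edge algebra over the category of all graphs satisfy the ascending chain condition. Ideals with prime values are finitely generated. The proof needs no monomial order compatible with minors, and it applies to every category that is well-quasi-ordered with labels. As a consequence, we bound the torsion in the homology of a large class of complexes built from weighted graphs.
\end{quote}}

\section{Introduction}

Let $\cG$ be the category of finite connected graphs and minor morphisms, whose definition is recalled in Section \ref{sec:graphs}. We attach variables to the edges of each graph and prove finiteness theorems for systems of polynomial equations that are compatible with deletion and contraction. We then apply these theorems to simplicial complexes built from weighted graphs.

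A \textbf{graph} will be finite, nonempty and connected, with loops and parallel edges allowed. Robertson and Seymour proved that every infinite sequence of graphs has a term that is a minor of a later term \cite{RS04,RS10}. Each way of realizing $H$ as a minor of $G$ gives an injection $f:E(H)\to E(G)$, which we call an \textbf{edge map}.

Fix a commutative Noetherian ring $k$ and an integer $m\geq1$. The \textbf{edge algebra} assigns to a graph $G$ the ring
\[
\cA(G)=k[X_{e,1},\dots,X_{e,m}\mid e\in E(G)].
\]
Edge maps act on it by renaming variables. An \textbf{ideal} $I$ of $\cA$ is a family of ideals $I(G)\subset\cA(G)$ preserved by edge maps, and $I$ is \textbf{radical} if every $I(G)$ is. A \textbf{weighted graph} is a pair $(G,x)$ with $x\in\Spec\cA(G)$. The reader may think of $x$ as a choice of a vector of length $m$ for each edge. A minor inherits the weights $f^*x$ of its surviving edges. Radical ideals of $\cA$ thus correspond to the minor-closed classes of weighted graphs that are Zariski closed for each fixed graph.

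Our main result says that each such class is defined by finitely many equations, imposed on all minors.

\begin{theorem}\label{thm:main}
The radical ideals of $\cA$ satisfy the ascending chain condition. Equivalently, let $(G_n,x_n)$, $n\geq1$, be weighted graphs, and let $v_n\in\cA(G_n)$ be polynomials with $v_n(x_n)\neq0$. Then there are $i<j$ and an edge map $f:E(G_i)\to E(G_j)$ such that $v_i(f^*x_j)\neq0$.
\end{theorem}

With $v_n=1$ this is the graph minor theorem for connected graphs. For graphs with one vertex every injection is an edge map, and we get the set-theoretic form of Cohen's theorem on symmetric ideals \cite{Coh67,AH07,HS12}. Other choices of $v_n$ strengthen the graph minor theorem in purely combinatorial ways. For instance, graphs whose edges are colored with arbitrarily many colors are well-quasi-ordered by the edge maps that keep differently colored edges differently colored (Corollary \ref{cor:colors}).

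The search for an algebraic form of the graph minor theorem was begun by Miyata, Proudfoot and Ramos \cite{MPR20}. Miyata and Ramos proved that finitely generated modules over the edge algebra are Noetherian on graphs of bounded first Betti number, and they made a conjecture intended to remove this bound \cite[Section 3]{MR20}. Ai and Shi recently disproved that conjecture. They also showed that Noetherianity does hold for finitely generated $\cGop$-modules on which morphisms act through their edge maps \cite[Theorems 1.2 and 1.3]{AS26}. This controls the polynomials of any one fixed degree. It gives no chain condition for ideals, because $\cA$ is not finitely generated as a $\cGop$-module.

The usual way to handle unbounded degrees is to find a monomial order that is respected by the morphisms, possibly after passing to a cover of the category \cite{SS17,NR19,LS23,GL24}. No such cover is known for edge maps \cite[Section 1]{AS26}. We use elimination instead, and the only input that we need from graph minor theory is the labeled theorem of \cite{RS10}. Theorem \ref{thm:main} is therefore a case of a general criterion, Theorem \ref{thm:criterion}.

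\subsection{Equations of irreducible components}

The variety defined by $I(G)$ can have a number of components that grows exponentially with $G$. The components are nevertheless all described by one finite stock of equations, and here we do not need to take radicals.

\begin{theorem}\label{thm:primes}
For every ideal $I$ of $\cA$ there is a finite set of polynomials such that every minimal prime of every $I(G)$ is generated by polynomials obtained from this set by injectively renaming variables. If each $I(G)$ is prime, then $I$ is finitely generated.
\end{theorem}

In particular, over an algebraically closed field, the isolated points of all of these varieties have their coordinates in a single finite set.

\subsection{Homology of weighted graph complexes}

Miyata and Ramos bounded the torsion in each homology group of the matching complex in terms of the first Betti number of the graph, and Ai and Shi made the bound independent of the graph \cite[Theorem 1.6]{AS26}. Theorem \ref{thm:main} lets the complex depend on algebraic parameters as well. An \textbf{algebraic graph complex} assigns to each weighted graph a simplicial complex $\Delta(G,x)$ on $E(G)$, subject to two conditions:
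\begin{itemize}
\item for each $\sigma\subset E(G)$, the set of $x$ with $\sigma\in\Delta(G,x)$ is Zariski open;
\item each edge map $f:E(H)\to E(G)$ sends faces of $\Delta(H,f^*x)$ to faces of $\Delta(G,x)$.
\end{itemize}

\begin{theorem}\label{thm:complexes}
Let $\Delta$ be an algebraic graph complex and let $i\geq0$. There are positive integers $b$ and $\epsilon$ such that, for every weighted graph, $H_i(\Delta(G,x);\Z)$ is generated by classes coming from minors with at most $b$ edges, and its torsion subgroup is annihilated by $\epsilon$.
\end{theorem}

This covers rainbow matchings, intersections of linear matroids, and matchings of hypergraphs.

Section \ref{sec:elim} contains the proof of the general criterion. In Section \ref{sec:graphs} we verify its hypothesis for graphs and deduce Theorems \ref{thm:main} and \ref{thm:primes}. Section \ref{sec:apps} treats algebraic graph complexes.

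\begin{remark}
We do not prove that every ideal of $\cA$ is finitely generated. Our argument follows points, so it does not detect nilpotents. It also gives no effective bounds and no new proof of the graph minor theorem.
\end{remark}

\section{Elimination theory of categories}\label{sec:elim}

Let $\cC$ be an essentially small category with a functor $S:\cC\to\FI$ to finite sets and injections. As in \cite{MR20}, put $\cA_S(c)=k[X_e\mid e\in S(c)]$. We say that $(\cC,S)$ is \textbf{well-quasi-ordered with labels} if the following holds. For every well-quasi-order (wqo) $Q$ and every sequence of objects $c_n$ with labelings $\ell_n:S(c_n)\to Q$, there are $i<j$ and a morphism $f:c_i\to c_j$ with $\ell_i(e)\leq\ell_j(fe)$ for all $e$.

\begin{theorem}\label{thm:criterion}
Suppose that $(\cC,S)$ is well-quasi-ordered with labels.
\begin{enumerate}
\item Given objects $c_n$, points $x_n\in\Spec\cA_S(c_n)$ and polynomials $v_n\in\cA_S(c_n)$ with $v_n(x_n)\neq0$, there are $i<j$ and $f:c_i\to c_j$ with $v_i(f^*x_j)\neq0$.
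\item The radical ideals of $\cA_S$ satisfy the ascending chain condition.
\item For every ideal $I$ there is a finite set of polynomials such that every minimal prime of every $I(c)$ is generated by injective renamings of its members.
\item An ideal all of whose values are prime is finitely generated.
\end{enumerate}
\end{theorem}

The plan is to replace the points $x_n$ by more generic points $u_n$ that are preserved exactly by many morphisms. We start from the generic points of the affine spaces and solve for variables until $u_n$ satisfies every equation that the pullbacks of the $x_j$ satisfy. The main difficulty is to show that this process stops. The device of either solving for a variable or passing to a leading coefficient is classical, and it plays a similar role in \cite{Dra19}. The use of labels as a substitute for a compatible order appears, for modules, in \cite{AS26}.

\subsection{Systems of injections}

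For a finite set $E$, write $k[E]=k[X_e\mid e\in E]$ and $\A^E=\Spec k[E]$. A point $x$ has coordinates $x_e$ in its residue field $\kappa(x)$, and $x_T$ is the tuple of coordinates indexed by $T\subset E$. We write $\overline u$ for the closure of a point $u$. We write $u\spto x$ if every polynomial that vanishes at $u$ vanishes at $x$; here $x$ may also be a tuple of elements of a field. An injection $f$ acts on polynomials by $v\mapsto fv$ and on points by $f^*$.

A \textbf{system} $\cM$ consists of an infinite set of indices $n\in\N$, finite sets $E_n$, and sets $\cM(i,j)$ of injections $E_i\to E_j$ for $i<j$, closed under composition. We put $\cM(i,i)=\{\mathrm{id}\}$ and call all of these injections \textbf{maps}. A subsystem is obtained by discarding indices and maps. A system is \textbf{rich} if, whenever infinitely many of the $E_n$ are labeled by a wqo, some map between two different labeled sets does not decrease any label.

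A product of two wqos is a wqo. Hence, if the sets of a rich system are labeled by a wqo, the maps that do not decrease labels form a rich subsystem. In particular we may require maps to preserve any labeling by a finite set. By Ramsey's theorem, we can discard indices from a rich system so that $\cM(i,j)\neq\emptyset$ for all $i<j$. \emph{We always do this when a rich system is introduced.}

\begin{lemma}\label{lem:forest}
In a rich system, suppose that each $e\in E_n$ is assigned a set $N(e)\subset E_n$ of size at most $h$, and that $N(fe)=fN(e)$ for all maps $f$. Then there are rooted forests on the sets $E_n$, of height bounded independently of $n$, in which every set $\{e\}\cup N(e)$ is a chain for the ancestor relation.
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the simple graph on $E_n$, possibly disconnected, that joins each $e$ to the other elements of $N(e)$. Maps preserve adjacency. Every subgraph of $\Gamma_n$ has at most $h$ times as many edges as vertices, so $\Gamma_n$ contains no $K_{2h+1,2h+1}$. By \cite{GRS82}, a graph with a sufficiently long path contains a long induced path or a large complete bipartite subgraph.

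Thus, if the $\Gamma_n$ had arbitrarily long paths, a subsequence would contain induced paths of strictly increasing lengths. Use three labels for the ends of the path, its other vertices, and the rest. A map preserving these labels sends one path into a longer induced path with ends going to ends, which is impossible.

Now form $\Gamma_n'$ by making every $\{e\}\cup N(e)$ a clique. Each edge of $\Gamma_n'$ can be replaced by a path of length at most two in $\Gamma_n$ through a suitable $e$. This turns a path in $\Gamma_n'$ into a connected subgraph of $\Gamma_n$ with at least as many vertices and maximum degree at most $h+2$. So the paths in $\Gamma_n'$ also have bounded length. A depth-first search forest of $\Gamma_n'$ has the required properties.
\end{proof}

\subsection{Frames and shadows}

The points that we construct have coordinates that are algebraic functions of boundedly many independent variables. In this subsection we encode the choices of branches of these functions by labels. We use the following consequence of Zariski's main theorem and going down \cite[Tags 00Q9 and 00H8]{Stacks}.

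\begin{quote}
(GD) Let $R\subset R'$ be domains, with $R$ normal and $R'$ of finite type over $R$. If $R'$ is quasi-finite over $R$ at a prime $\fm$, then every prime of $R$ contained in $\fm\cap R$ is the contraction of a prime contained in $\fm$.
\end{quote}

For an algebraically closed field $L$, let $L((s^\Q))$ be the field of Hahn series, which is algebraically closed in every characteristic. Let $L[[s^\Q]]$ be its valuation ring. In this subsection all points lie over a fixed field $K$.

\begin{lemma}\label{lem:line}
Let $u\in\A^E_K$, and let $u_B$ be a transcendence basis of $\kappa(u)$ over $K$. Let $L\supset K$ be algebraically closed, and let $y\in L^E$ be a point of $\overline u$ at which $\overline u\to\A^B_K$ is quasi-finite. Suppose that $N\subset B$ and that $u_e$ is algebraic over $K(u_N)$.
\begin{enumerate}
\item For each $w\in L^B$ there is $\gamma\in L[[s^\Q]]^E$ with $u\spto\gamma$, $\gamma(0)=y$, and $\gamma_a=(1-s)y_a+sw_a$ for $a\in B$.
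\item If $w_N$ is algebraically independent over $K$, then the coefficients of $\gamma_e$ are algebraic over $K(y_N,w_N)$.
\item The coordinate $y_e$ is algebraic over $K(y_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $w\neq y_B$. Choose a component of $\overline u\times_KL$ through $y$. It dominates $\A^B_L$, so by (GD) it contains an irreducible curve through $y$ that dominates the line joining $y_B$ to $w$. A valuation of the function field of this curve centered at $y$ extends the $s$-adic valuation of $L(s)$. It is therefore induced by an $L(s)$-embedding into $L((s^\Q))$, and this gives $\gamma$.

In (2), setting $s=1$ shows that $\gamma_N$ is algebraically independent over $K$. As $u\spto\gamma$, the series $\gamma_e$ is algebraic over $K(\gamma_N)$. So it lies in the Hahn field of the algebraic closure of $K(y_N,w_N)$. For (3), enlarge $L$, take $w$ algebraically independent over $K(y)$, and apply (2) to the constant coefficient.
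\end{proof}

A \textbf{frame} for $u\in\A^E_K$ is a triple $(B,N,c)$ as follows.
\begin{itemize}
\item $B\subset E$, and $u_B$ is a transcendence basis of $\kappa(u)$ over $K$.
\item Each $e\in E$ has a set $N(e)\subset B$ such that $u_e$ is algebraic over $K(u_{N(e)})$, and $N(a)=\{a\}$ for $a\in B$.
\item The coloring $c:B\to\N$ is injective on every $N(e)$.
\end{itemize}
Let $\Omega$ be an algebraic closure of the rational function field $K(\zeta_i\mid i\in\N)$. A \textbf{shadow} of the framed point $u$ is a tuple $p\in\Omega^E$ with $u\spto p$ and $p_a=\zeta_{c(a)}$ for all $a\in B$. An injection $f$ between sets carrying framed points \textbf{preserves frames} if $f^{-1}B=B$, $N(fe)=fN(e)$ and $c(fa)=c(a)$.

\begin{lemma}\label{lem:shadow}
Every framed point has a shadow. If $u_1,u_2$ are framed points with shadows $p_1,p_2$, and an injection $f$ preserves frames and satisfies $p_2\circ f=p_1$, then $f^*u_2=u_1$.
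\end{lemma}

\begin{proof}
Fix a frame. Let $R$ be the localization of $K[X_B]$ at the kernel of $X_a\mapsto\zeta_{c(a)}$. Let $L$ be an algebraic closure of $K(X_B)$, and let $\overline R$ be the integral closure of $R$ in $L$. Since $c$ is injective on $N(e)$, the ring $\overline R$ contains the algebraic closure $L_e$ of $K(X_{N(e)})$.

A point with this frame is represented by a tuple $y$ with $y_B=X_B$ and $y_e\in L_e$. Its shadows are exactly the tuples $\pi(y)$, where $\pi:\overline R\to\Omega$ extends the given homomorphism on $R$. Such extensions exist. As $R$ is normal, any two of them differ by an automorphism of $L$ over $K(X_B)$ \cite[Chapter V, \S2]{Bou89}. So two points with the same frame and a common shadow have representatives $y,y'$ with $\pi(y)=\pi(y')$ for a single $\pi$. Since $\pi$ is injective on each field $L_e$, we get $y=y'$. Apply this to $u_1$ and $f^*u_2$.
\end{proof}

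We must also control shadows under specialization. Fix a place $\rho$ from the algebraic closure of $\Omega(s)$ in $\Omega((s^\Q))$ to $\Omega$, equal to the identity on $\Omega$ and with $\rho(s)=1$. Let $p$ be a shadow for a frame $(B,N,c)$. We say that $p$ is \textbf{linked} to $p'\in\Omega^E$ if there is $q\in\Omega[[s^\Q]]^E$ such that each $q_e$ is algebraic over $K(q_{N(e)})$ and
\[
q_a=(1-s)p'_a+sp_a\quad(a\in B),\qquad q(0)=p',\qquad \rho(q)=p.
\]
The tuple $p_{N(e)}$ is algebraically independent over $K$, so $\rho$ is an embedding on the algebraic closure of $K(q_{N(e)})$. Consequently, for linked tuples:
\begin{quote}
(L) The entry $p'_e$ is determined by $p_e$ and the set of pairs $\{(p_a,p'_a)\mid a\in N(e)\}$, through a rule that depends only on $\rho$.
\end{quote}

\begin{lemma}\label{lem:link}
Let $u\spto u'$ have frames $(B,N,c)$ and $(B',N',c')$ that use disjoint sets of colors. Suppose that $N'(e)=\bigcup_{a\in N(e)}N'(a)$ for all $e$, and that $\overline u\to\A^B_K$ is quasi-finite at $u'$. Then for every shadow $p'$ of $u'$ there is a shadow of $u$ linked to $p'$.
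\end{lemma}

\begin{proof}
Let $y\in L^E$, with $L\supset\Omega$ algebraically closed, be a generic point of a component of $\overline{u'}\times_K\Omega$ containing $p'$. Choose a place $\pi$ from $L$ to $\Omega$ that is the identity on $\Omega$ and has $\pi(y)=p'$. Let $\gamma$ be given by Lemma \ref{lem:line} with $w_a=\zeta_{c(a)}$. The coefficients of $\gamma_e$ are algebraic over $K(y_{N(e)},w_{N(e)})$, and hence over $K(y_{N'(e)},w_{N(e)})$. The place $\pi$ sends the listed generators of this last field to distinct $\zeta_i$, so it is finite on the algebraic closure of that field.

We may therefore apply $\pi$ to all coefficients of $\gamma$. The resulting tuple $q$ satisfies $u\spto q$, $q(0)=p'$, and $q_a=(1-s)p'_a+s\zeta_{c(a)}$ for $a\in B$. Since $\rho(q_{N(e)})$ is algebraically independent, $q_e$ is algebraic over $K(q_{N(e)})$ and $\rho(q_e)$ is finite. Then $p=\rho(q)$ is the required shadow.
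\end{proof}

\subsection{The elimination process}

Fix a system $\cM$ and points $x_n\in\A^{E_n}$. A \textbf{relation} on $E_n$ is a polynomial $v\in k[E_n]$ such that $v(f^*x_j)=0$ for all $j\geq n$ and all $f\in\cM(n,j)$. The relations on $E_n$ form an ideal and vanish at $x_n$. Maps send relations to relations, and a relation remains a relation in any subsystem.

\begin{proposition}\label{prop:generic}
Suppose that $\cM$ is rich. There are a rich subsystem, a prime of $k$ with residue field $K$, and points $u_n\in\A_K^{E_n}$ with $u_n\spto x_n$, such that the following hold in the subsystem.
\begin{enumerate}
\item We have $f^*u_j=u_i$ for every map $f:E_i\to E_j$.
\item Every relation on $E_n$ vanishes at $u_n$.
\item The $u_n$ have frames that are preserved by all maps and have bounded $|N(e)|$. They have shadows whose entries all lie in one finite set.
\end{enumerate}
\end{proposition}

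The proof occupies this subsection and the next. Take a minimal closed subset of $\Spec k$ over which $x_n$ lies for infinitely many $n$. It is irreducible. Discarding the other indices and passing to a quotient of $k$, we may assume that $k$ is a domain and that \emph{each nonzero element of $k$ vanishes at $x_n$ for only finitely many $n$}. Let $K$ be its fraction field.

We construct stages $t=0,1,2,\dots$, with rich systems $\cM=\cM_0\supset\cM_1\supset\cdots$. At each stage, every element of $E_n$ is \textbf{free}, \textbf{waiting} or \textbf{solved}, and elements pass through these states in this order. We also have a point $u_n\in\A_K^{E_n}$ with $u_n\spto x_n$, and a frame $(B,N,c)$ for it in which $B$ is the set of unsolved elements. We write $F$ for the set of free elements, and we usually omit the index $n$. The following conditions will be maintained.
\begin{itemize}
\item[(S1)] Every map preserves frames, sends $F$ into $F$, and satisfies $f^*u_j=u_i$.
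\item[(S2)] The sizes $|N(e)|$ and the colors are bounded independently of $n$. If $e$ is solved, then $N(e)$ consists of elements that were free when $e$ was solved.
\item[(S3)] The projection $\overline u\to\A^B$ is quasi-finite at $x$.
\end{itemize}
At stage $0$ all elements are free, $u$ is the generic point, and $c$ is constant. Call a stage \textbf{tight} if, for every $n$, no nonzero relation on $E_n$ involves only free variables.

\begin{lemma}\label{lem:tight}
At a tight stage, a relation $g$ vanishes at $u$ provided that $N(e)\subset F$ for all of its variables $X_e$.
\end{lemma}

\begin{proof}
The element $g(u)$ is algebraic over $K(u_F)$. If it is nonzero, then some polynomial $\sum_ih_ig^i$ vanishes at $u$, with $h_i\in k[F]$ and $h_0\neq0$. This polynomial is a relation, because $u_n=f^*u_j\spto f^*x_j$ for every map $f$. Hence $h_0$ is a relation, contrary to tightness.
\end{proof}

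If stage $t-1$ is not tight, step $t$ is a removal step. If it is tight and some $E_n$ has a waiting element, step $t$ is a solving step. Otherwise we stop.

\paragraph{Removal step.}
Choose a nonzero relation $v$ on some $E_{n_0}$, in free variables $X_{a_1},\dots,X_{a_r}$, and let $d$ be its degree. Put $v^{(r)}=v$, and let $v^{(\nu-1)}$ be the leading coefficient of $v^{(\nu)}$ with respect to $X_{a_\nu}$. Then $v^{(0)}$ is a nonzero constant. Discard the indices $n\leq n_0$ and the finitely many for which $v^{(0)}$ vanishes at $x_n$. A \textbf{copy} in $E_n$ is a tuple $(fa_1,\dots,fa_r)$ with $f\in\cM_{t-1}(n_0,n)$. Every $E_n$ contains a copy, all copies lie in $F$, and maps send copies to copies.

In each $E_n$ we construct sets
\[
F=F^r\supset F^{r-1}\supset\dots\supset F^0
\]
such that $v^{(\nu)}$ vanishes at $x$ on every copy contained in $F^\nu$. Start from $F^\nu$. As long as the current set contains a copy $(b_1,\dots,b_r)$ on which $v^{(\nu-1)}$ does not vanish at $x$, delete $b_\nu$. What remains is $F^{\nu-1}$. Note that $F^0$ contains no copy.

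Let $\cM'$ be the rich subsystem of $\cM_{t-1}$ whose maps send $F^\nu$ into $F^\nu$ for all $\nu$, and let $J$ be its family of ideals of relations. The polynomial $v^{(\nu)}$, placed on any copy in $F^\nu$, belongs to $J$.

For $T\subset E$ and $e\notin T$, let $J(T,e)$ be the set of members of $J\cap k[T\cup\{e\}]$ of degree at most $d$ in $X_e$. For a point $y$, let
\[
V_y(T,e)=\operatorname{span}\{g(y_T,X)\mid g\in J(T,e)\}\subset\kappa(y)[X].
\]
Define
\[
T_0=F^0,\qquad T_l=T_{l-1}\cup\{e\in F\setminus T_{l-1}\mid V_x(T_{l-1},e)\neq0\}.
\]
These sets exhaust $F$. Indeed, the copy responsible for deleting $b_\nu$ supplies a member of $J$ whose leading coefficient in $X_{b_\nu}$ is nonzero at $x$. Its other variables are deleted later or never, so the assertion follows by going through the deletions backwards. An element $e\in T_l\setminus T_{l-1}$ has \textbf{level} $l$ and \textbf{rank} $\dim V_x(T_{l-1},e)$.

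Let $\cM_t$ consist of the maps $f$ of $\cM'$ such that, for each $e\in F\setminus F^0$, one of the following holds:
\begin{equation}\label{eq:levels}
fe\in F^0;\qquad fe\text{ has a larger level};\qquad fe\text{ has the same level and rank}.
\end{equation}
Ranks are at most $d+1$, so this is a condition of not decreasing labels in a wqo. Hence $\cM_t$ is rich. The elements of $F\setminus F^0$ are \textbf{removed} at this step and become waiting. The points and frames do not change, so (S1)--(S3) persist.

\paragraph{Solving step.}
Consider the latest removal step that still has waiting elements in some $E_n$, and let $l$ be the least level of these elements over all $n$. We use the notation $F^0$, $J$, $T_l$ of that step, while $F$ is the current set of free elements. Put
\[
T=T_{l-1},\qquad D=T_l\setminus T_{l-1},
\]
and let $W\supset D$ be the set of elements removed at that step with level at least $l$. We will solve the elements of $D$, in all of the $E_n$ at once.

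Since whole levels are solved in increasing order, all elements of $W$ are waiting. No element of $T$ is waiting. It follows from (S2) that $N(e)\subset B\cap F^0=F$ for all $e\in T$, so Lemma \ref{lem:tight} applies to relations in $k[T]$. Maps send $F^0$ into itself and preserve the set solved at any earlier step, so they send $T$ into $T$. For $e\in W$, abbreviate $V_y(T,e)$ to $V_y(e)$.

The next lemma is the key point. It says that the first two possibilities in \eqref{eq:levels} can no longer occur for elements of $D$.

\begin{lemma}\label{lem:rigid}
We have $\dim V_u(e)=\dim V_x(e)$ for all $e\in W$. If $e\in D$ and $f$ is a map of $\cM_{t-1}$, then $fe\in D$, and $V_u(fe)$ is obtained from $V_u(e)$ by extension of scalars along $f$.
\end{lemma}

\begin{proof}
Since $u\spto x$, we have $\dim V_u(e)\geq\dim V_x(e)$. Suppose first that $fe\in F^0$ for some map $f$. For $g\in J(T,e)$, the polynomial $fg$ is a relation in $k[T]$, so it vanishes at $u$. By (S1), $g(u)=0$. But $e\in B\setminus F$, so $u_e$ is transcendental over $K(u_T)$. Thus $V_u(e)=0$, which gives $V_x(e)=0$ and $e\notin D$.

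Otherwise \eqref{eq:levels} shows that $fe\in W$ and $\dim V_x(fe)\leq\dim V_x(e)$ for every map $f$. Form the matrix whose rows are the coefficients, with respect to $X_e$, of the members of $J(T,e)$. Since $fJ(T,e)\subset J(T,fe)$, its minors of size $\dim V_x(e)+1$ are relations in $k[T]$. They vanish at $u$, which proves the equality of dimensions.

Finally, let $e\in D$. By (S1), $f$ induces an inclusion of residue fields, under which $V_u(e)\subset V_u(fe)$. We have shown that $0<\dim V_u(e)$ and $\dim V_u(fe)\leq\dim V_u(e)$. The remaining assertions follow.
\end{proof}

The lemma shows that $D\neq\emptyset$ for all large $n$, and we discard the other indices. The rest of the step has four parts.

\smallskip\noindent\emph{(a) Equations.}
Let $e\in D$. The space $V_u(e)$ has finitely many monic members whose set of monomials is minimal under inclusion among nonzero members. Their coefficients lie in $K(u_T)$, which is algebraic over $K(u_F)$. Let $P_e$ be the monic polynomial of least degree in $K(u_F)[X]$ that is divisible by their product. Regard $P_e$ as an element of $K(X_F)[X]$, and let $M(e)\subset F$ index the variables on which it depends.

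A purely transcendental extension is linearly disjoint from an algebraic one. Lemma \ref{lem:rigid} therefore gives
\begin{equation}\label{eq:parents}
P_{fe}=fP_e\quad\text{and}\quad M(fe)=fM(e)\qquad\text{for all maps $f$ of }\cM_{t-1}.
\end{equation}
Up to renaming variables, there are only finitely many $P_e$ over all $n$. Otherwise we could mark one element in each of infinitely many $E_n$, with pairwise inequivalent polynomials, and contradict richness. In particular $|M(e)|$ is bounded.

Take a minor of size $\dim V_x(e)$, nonzero at $x$, of the coefficient matrix of $J(T,e)$. Cramer's rule gives $g_e\in J(T,e)$ whose coefficient is this minor in one of the chosen columns and zero in the others. Then
\[
g_e(x)=0,\qquad g_e(x_T,X)\neq0.
\]
Because $\dim V_u(e)=\dim V_x(e)$, the polynomial $g_e(u_T,X)$ spans the subspace of $V_u(e)$ that is zero in those other columns. Its set of monomials is thus minimal, and it divides $P_e$.

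\smallskip\noindent\emph{(b) The new point.}
Choose a valuation ring $\mathcal V$ of an algebraic closure of $\kappa(u)$ that dominates the local ring of $\overline u$ at $x$. Let $\mathcal O$ be its intersection with the algebraic closure of $K(u_F)$. It contains $u_T$. The polynomial $g_e(u_T,X)$ splits into linear factors over $\mathcal O$, and its reduction is nonzero and has $x_e$ as a root. So it has a root $\theta_e\in\mathcal O$ with residue $x_e$.

Now $R=\mathcal O[u_{B\setminus F}]$ is a polynomial ring over $\mathcal O$, and so is normal. By (S3), the domain $R'=\mathcal O[u_E]$ is quasi-finite over $R$ at the center $\fm$ of $\mathcal V$. By (GD), there is a prime $\fq\subset\fm$ lying over $(u_e-\theta_e\mid e\in D)$. Let $u'$ be the point given by the kernel of $k[E]\to R'/\fq$, and put $B'=B\setminus D$. Then $u\spto u'\spto x$, the point $u'$ lies over $K$, and $u'_{B'}$ is algebraically independent. For $e\in D$ we have $g_e(u')=0$, and $u'_e$ is a root of $P_e$ evaluated at $u'_{M(e)}$.

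To check (S3) for $u'$, order all solved elements, including $D$, by decreasing step of removal and then by increasing level. For each of them, the polynomial $g_e$ chosen when it was solved vanishes at $u'$. Apart from $X_e$, it involves only variables of $B'$ and solved variables that come earlier in this order, and it stays nonzero when these are evaluated at $x$. This triangular system makes $\overline{u'}\to\A^{B'}$ quasi-finite at $x$.

\smallskip\noindent\emph{(c) The new frame.}
Put $N'(a)=\{a\}$ for $a\in B'$ and $N'(e)=M(e)$ for $e\in D$. For the other elements, put $N'(e)=\bigcup_{a\in N(e)}N'(a)$. The quasi-finite locus of $\overline u\to\A^B$ is open, so it contains $u'$. By Lemma \ref{lem:line}(3), each $u'_e$ is algebraic over $K(u'_{N'(e)})$.

The maps of $\cM_{t-1}$ with $f^{-1}D=D$ form a rich system, and they preserve $N'$ by \eqref{eq:parents}. Apply Lemma \ref{lem:forest}, and let $\beta(a)$ be the depth of $a$ in the resulting forest. Call $a$ a \textbf{parent} at this step if $a\in M(e)$ for some $e\in D$. Using integers that have not yet served as colors, let $c'(a)$ encode the pair $(c(a),\beta(a))$ if $a$ is a parent, and the pair $(c(a),*)$ otherwise. Two elements of $N'(e)$ that are not parents both lie in $N(e)$. Hence $c'$ is injective on $N'(e)$, and $(B',N',c')$ is a frame for $u'$ satisfying (S2).

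\smallskip\noindent\emph{(d) The new system.}
Let $\cM_t$ consist of the maps of $\cM_{t-1}$ that preserve the new frames and satisfy $f^*u'_j=u'_i$. Then (S1) holds, and it remains to prove richness.

A \textbf{chain of shadows} through stage $t$ on $E_n$ consists of a shadow at stage $0$ and a shadow after each solving step up to $t$, each linked to the next. Chains exist: choose the last shadow and apply Lemma \ref{lem:link} backwards. The \textbf{signature} of an element $e$ solved at step $\tau$ is its entry in the shadow at stage $\tau$. It is a root of $P_e$ evaluated at some of the $\zeta_i$, so it lies in a finite set that depends only on $\tau$.

\begin{lemma}\label{lem:signature}
The entries of all chains of shadows through stage $t$ lie in a finite set. Given such chains on $E_i$ and $E_j$, suppose that an injection $f$ preserves signatures and the frames of all stages up to $t$. Then $f^*u_j=u_i$ at stage $t$.
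\end{lemma}

\begin{proof}
The shadow at stage $0$ is constant. At a solving step, the new shadow is given on $B'$ by the colors and on $D$ by the signatures. By (L), its other entries are determined by these and the previous shadow. Since the sets $N(e)$ have bounded size, induction shows that finitely many entries occur. It also shows that $f$ preserves every shadow in the chain. Now use Lemma \ref{lem:shadow}.
\end{proof}

Choose a chain on each $E_n$. By the lemma, $\cM_t$ contains all maps of $\cM_{t-1}$ that preserve membership in $D$, the new colors, and the signatures. These are finitely many labels, so $\cM_t$ is rich. This completes the solving step.

\subsection{Termination}

We will record the history of the process in a single wqo. Given wqos $Q_1,Q_2,\dots$, a \textbf{record} is a triple $(i,t,q)$ with $t<i$ and $q\in Q_t$, or an empty record $(i,\infty,*)$. We call $t$ its time. Declare that
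\[
(i,t,q)\leq(i',t',q')\quad\text{if}\quad i\leq i'\ \text{ and }\ \big[\,(t=t'\text{ and }q\leq q')\ \text{ or }\ t'>i\,\big].
\]
This relation is reflexive and transitive, and it is a wqo. Indeed, in an infinite sequence we may assume that $i$ is nondecreasing. Then either some finite time $t$ occurs infinitely often, and we use $Q_t$, or some later time exceeds the first value of $i$.

\begin{lemma}\label{lem:stop}
The elimination process stops after finitely many steps.
\end{lemma}

\begin{proof}
Suppose not. Choose $n_1<n_2<\cdots$ with $n_i$ an index of $\cM_i$, and choose a chain of shadows through stage $i-1$ on $E_{n_i}$. We label each $e\in E_{n_i}$ by three records. All records on $E_{n_i}$ have first entry $i$, and a record is empty if its event does not happen before step $i$.
\begin{enumerate}
\item The step at which $e$ is removed, with its position in the sets $F^\nu$, its level and its rank. These data are ordered as in the removal step.
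\item The first step at which $e$ is a parent, with the color it then receives.
\item The step $\tau$ at which $e$ is solved, with its signature and one further record for each $a\in M(e)$. That record is indexed by the color of $a$ at stage $\tau$. It gives the first step after $\tau$ at which $a$ is a parent, with the color that $a$ then receives.
\end{enumerate}
Colors, signatures and the index sets in (3) are compared by equality. For fixed $\tau$, the data in (3) lie in a finite union of finite products of wqos. So the labels lie in a wqo. The purpose of (3) is that an element may be a parent arbitrarily often. Each of its colors after the first is stored on elements of which it was previously a parent.

Since $\cM_0$ is rich, there is $f\in\cM_0(n_i,n_j)$, with $i<j$, that does not decrease labels. We use the following property of the order.
\begin{quote}
$(\dagger)$ If a record on $E_{n_i}$ is at most a record on $E_{n_j}$ whose time is $t\leq i$, then it also has time $t$, and its data are no larger. In particular $t<i$.
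\end{quote}
We show by induction that $f\in\cM_t$ for all $t<i$. Assume that $f\in\cM_{t-1}$.

Suppose that step $t$ is a removal step. We have $fF\subset F$ for the free set $F$ of stage $t-1$. If $e\in F$ and $fe\notin F^0$, then $(\dagger)$ shows that $e$ is also removed at step $t$, with data no larger than those of $fe$. These are exactly the conditions that define $\cM_t$.

Suppose that step $t$ is a solving step. Lemma \ref{lem:rigid} gives $fD\subset D$, and $(\dagger)$ gives $f^{-1}D\subset D$. By \eqref{eq:parents}, $f$ preserves $B'$ and $N'$ and sends parents to parents. Conversely, suppose that $fa$ is a parent at step $t$. Since $f$ preserves the earlier colorings, $a$ and $fa$ were parents at the same earlier steps. If there are no such steps, compare the records (2) of $a$ and $fa$. Otherwise let $\tau$ be the last one, and choose $e$ solved at step $\tau$ with $a\in M(e)$. Then $fe$ is solved at step $\tau$, and we compare the entry for $a$ in the record (3) of $e$ with the entry for $fa$ in that of $fe$. In both cases the record on $E_{n_j}$ has time $t$. By $(\dagger)$, $a$ is a parent at step $t$ and receives the same color as $fa$.

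It follows that $f$ preserves the new frames. By $(\dagger)$ it also preserves the signatures of all elements solved up to step $t$. Lemma \ref{lem:signature}, applied to the initial parts of the chosen chains, shows that $f\in\cM_t$.

We now know that $f\in\cM_{i-1}$. If step $i$ is a removal step, then $f$ sends a copy to a copy, and the latter contains an element removed at step $i$. If it is a solving step, then $f$ sends the nonempty set $D$ into $D$. In either case some element of the image of $f$ has a record with time $i$. This contradicts $(\dagger)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
The last stage is tight and has no waiting elements, so $B=F$. Part (1) is contained in (S1), and part (2) follows from Lemma \ref{lem:tight}. Part (3) follows from (S1), (S2) and Lemma \ref{lem:signature}.
\end{proof}

\subsection{Radical and prime ideals}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
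Any sequence of objects $c_n$ gives a rich system, with $E_n=S(c_n)$ and with the injections induced by morphisms as maps.

(1) Suppose that $v_i(f^*x_j)=0$ for all $i<j$ and all $f$. Apply Proposition \ref{prop:generic}, and take a map $f:E_i\to E_j$ of the resulting subsystem with $i<j$. Then $fv_i$ is a relation on $E_j$, so it vanishes at $u_j$. Hence $v_i$ vanishes at $u_i=f^*u_j$, and therefore at $x_i$. This is a contradiction.

(2) Given a strictly increasing chain of radical ideals $I_n$, choose $v_n\in I_{n+1}(c_n)\setminus I_n(c_n)$. There is a point $x_n$ at which $I_n(c_n)$ vanishes and $v_n$ does not. For $i<j$, every $fv_i$ lies in $I_j(c_j)$, contrary to (1).

(3) Suppose that no finite set works. We can then choose successively minimal primes $\fp_n$ of $I(c_n)$, and finite generating sets $\Sigma_n$ for them, with the following property. The renamings of members of $\Sigma_1\cup\dots\cup\Sigma_{n-1}$ that lie in $\fp_n$ generate a strictly smaller ideal $\fp_n'$. Apply Proposition \ref{prop:generic} to the points $x_n=\fp_n$. The members of $I(c_n)$ are relations, so they vanish at $u_n$. Minimality gives $u_n=x_n$.

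Take the forests of Lemma \ref{lem:forest} for the frames of the $u_n$. Order the roots and the children of each vertex, and give $E_n$ the depth-first order. Label each element $e$ by its shadow entry, by $|N(e)|$, and by whether it is in $B$. Add the depths of those ancestors $a$ with $a\in N(e)$, and the depths of those with $e\in N(a)$. There are finitely many such labels.

Consider all injections $g:E_i\to E_j$, whether or not they come from $\cC$, that preserve depth, forest edges, order and labels. They form a rich system, by Higman's lemma \cite{Hig52} and induction on the height. They preserve frames and shadows, so $g^*u_j=u_i$ by Lemma \ref{lem:shadow}. Thus $g\Sigma_i\subset\fp_j$, and so $g\fp_i\subset\fp'_j$ for $i<j$.

We finish with the leading term argument of \cite{Coh67,AH07}. Choose $v_n\in\fp_n\setminus\fp'_n$ with least leading monomial in the lexicographic order, and label $E_n$ by the exponents of this monomial. After discarding indices, there are injections $g_{ij}$ as above, for all $i<j$, such that the leading monomial of $g_{ij}v_i$ divides that of $v_j$. Since $k$ is Noetherian, the leading coefficient of some $v_j$ is a combination of the earlier ones. Subtracting multiples of the $g_{ij}v_i\in\fp'_j$ from $v_j$ then cancels its leading term, contrary to the choice of $v_j$.

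(4) Suppose that $I$ is not finitely generated. By (3), we can choose $v_n\in I(c_n)$ outside the ideal generated by $v_1,\dots,v_{n-1}$, with each $v_n$ a renaming of a member of a fixed finite set. Infinitely many are renamings of the same polynomial. Label their variables by their positions in that polynomial. A morphism preserving these labels sends some $v_i$ to a later $v_j$, which is a contradiction.
\end{proof}

\section{Graphs}\label{sec:graphs}

We now check that the graph minor category satisfies the hypothesis of Theorem \ref{thm:criterion}.

\subsection{The graph category and its edge functor}

A \textbf{minor morphism} $G\to H$ consists of disjoint subtrees of $G$ that cover its vertices, a set of edges outside these trees, and an isomorphism with $H$ of the graph obtained by contracting the trees and deleting that set of edges. Graphs and minor morphisms form the category $\cG$ of \cite[Section 3.1]{MR20}. Taking edge maps gives the \textbf{edge functor} $E:\cGop\to\FI$.

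We use the following form of the labeled graph minor theorem.

\begin{theorem}[{\cite[1.7]{RS10}}]\label{thm:RS}
Let $G_1,G_2,\dots$ be simple graphs whose vertices and edges are labeled by a wqo. There are $i<j$ and disjoint connected subgraphs $\eta(a)\subset G_j$, indexed by the vertices $a$ of $G_i$, with the following properties. Each $\eta(a)$ contains a vertex whose label is at least that of $a$. For each edge $ab$ of $G_i$, some edge joining $\eta(a)$ to $\eta(b)$ has a label at least that of $ab$.
\end{theorem}

The passage to minor morphisms is short; compare \cite[Section 4]{AS26}.

\begin{lemma}\label{lem:graphs}
For every $m\geq1$, the pair $(\cGop,E\times\{1,\dots,m\})$ is well-quasi-ordered with labels.
\end{lemma}

\begin{proof}
Replacing $Q$ by $Q^m$, we may assume that $m=1$. Given edge-labeled graphs, pass to the underlying simple graphs. Label each edge by the multiset of labels on its parallel class, and each vertex by the multiset of labels on its loops. Finite multisets over a wqo form a wqo \cite{Hig52}. Theorem \ref{thm:RS} gives subgraphs $\eta(a)$ and a compatible injection $f:E(G_i)\to E(G_j)$ that does not decrease labels and sends loops to loops.

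As $G_j$ is connected, we can enlarge the $\eta(a)$ until they cover its vertices. Choose a spanning tree in each. An edge in the image of $f$ is a loop or joins two different trees, so it belongs to none of them. Contracting the trees and deleting all other edges outside the image of $f$ gives a minor morphism with edge map $f$.
\end{proof}

\subsection{Finite generation}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:primes}]
Apply Theorem \ref{thm:criterion} and Lemma \ref{lem:graphs}. We saw above that the statement about sequences in Theorem \ref{thm:main} implies the chain condition. Conversely, a sequence violating it would make the radicals of the ideals $(v_1,\dots,v_n)$ strictly increasing.
\end{proof}

\begin{corollary}\label{cor:colors}
Let $G_1,G_2,\dots$ be graphs with arbitrary edge colorings. There are $i<j$ and an edge map $E(G_i)\to E(G_j)$ under which edges of different colors have images of different colors.
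\end{corollary}

\begin{proof}
Take $k=\Q$ and $m=1$, and use distinct rational numbers as colors. Apply Theorem \ref{thm:main} to the product of $X_e-X_{e'}$ over all pairs of edges of different colors.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} fails if variables are attached to pairs of edges. On the graph with one vertex and $n\geq3$ loops, take the monomial $X_{12}X_{23}\cdots X_{n1}$. Squarefree monomials generate radical ideals, and no renaming of one of these monomials divides another.
\end{remark}

\section{Applications to topological combinatorics}\label{sec:apps}

In this section we combine Theorem \ref{thm:criterion} with the following result of Ai and Shi.

\begin{theorem}[{\cite[Theorem 1.7]{AS26}}]\label{thm:AS}
Let $\cC$ be an essentially small category with a faithful functor to $\FI$. Suppose that, for each finite set of colors, the colored objects of $\cC$ are well-quasi-ordered by color-preserving morphisms. Then every submodule of a finitely generated $\cC$-module over $\Z$ is finitely generated.
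\end{theorem}

\subsection{Algebraic graph complexes}

\begin{proof}[Proof of Theorem \ref{thm:complexes}]
For a weighted graph $(H,y)$, let $U(H,y)$ be the set of $y'\in\Spec\cA(H)$ such that
\[
\Delta(H',g^*y)\subset\Delta(H',g^*y')\quad\text{for every edge map }g:E(H')\to E(H).
\]
Up to isomorphism this is a finite list of open conditions, so $U(H,y)$ is an open neighborhood of $y$. Let $\cW$ be the category of weighted graphs in which a morphism $(H,y)\to(G,x)$ is an edge map $f$ with $f^*x\in U(H,y)$. The definition of $U$ makes these closed under composition. Such a morphism induces simplicial maps
\[
\Delta(H,y)\subset\Delta(H,f^*x)\longrightarrow\Delta(G,x).
\]

Take a sequence $(G_n,x_n)$ with edges colored from a finite set. Choose $v_n$ with $v_n(x_n)\neq0$ whose nonvanishing locus lies in $U(G_n,x_n)$. By Lemma \ref{lem:graphs}, colored graphs with color-preserving edge maps are well-quasi-ordered with labels. Theorem \ref{thm:criterion}(1) then provides a color-preserving morphism of $\cW$ from one term to a later one. So Theorem \ref{thm:AS} applies to $\cW$.

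By giving special colors to the edges of an ordered $i$-face, we see that objects of $\cW$ with a chosen ordered $i$-face are well-quasi-ordered. The $\cW$-module of simplicial $i$-chains is therefore finitely generated. Hence so are its subquotient $H_i(\Delta(-);\Z)$ and the torsion submodule of the latter. Let $b$ be a positive upper bound for the numbers of edges of the graphs carrying generators of the homology. Let $\epsilon$ be the least common multiple of the orders of generators of the torsion submodule.
\end{proof}

\subsection{Rainbow matchings, matroids and hypergraphs}

We take $k=\Z$, so that weights in all fields are treated at once.

\begin{example}
The faces of the \textbf{rainbow matching complex} of an edge-colored graph are the matchings whose edges have distinct colors. Edge maps send matchings to matchings, and having distinct weights is an open condition. The torsion in the $i$th homology is therefore annihilated by an integer that depends only on $i$, whatever the graph and the number of colors.
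\end{example}

\begin{example}
Give $E(G)$ the structure of $r$ linear matroids over a common field, and consider the forests of $G$ that are independent in all of them. After extending the field, we may project each representation generically to dimension $i+2$ without changing the $(i+1)$-skeleton. Theorem \ref{thm:complexes} applies with $m=r(i+2)$. The resulting $b$ and $\epsilon$ depend only on $i$ and $r$, and not on the graph, the field or the ranks. The same holds with matchings in place of forests, or with no condition on the subgraph.
\end{example}

\begin{example}
Given an $r$-uniform hypergraph, take a graph with one vertex and a loop for each hyperedge. Number the vertices of the hypergraph, and weight each loop by the list of the $r$ vertices of its hyperedge. Disjointness of two such lists is an open condition. Hence the $i$th homology of the matching complex of any $r$-uniform hypergraph is generated by cycles on boundedly many hyperedges and has torsion of bounded exponent, with both bounds depending only on $i$ and $r$.
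\end{example}

\end{document}
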